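\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}

\begin{document}
\title[A short proof of the generic Sobolev bound]{A short proof of the generic Sobolev bound for the Schr\"odinger evolution with rough potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov proved a maximal $H^\alpha$ estimate, $\alpha<1/2$, averaged over the coupling parameter, for the Schr\"odinger evolution on the circle with a rough real potential. We derive it from one commutator identity and one integration by parts, and the argument includes the endpoint $\alpha=1/2$. The same integration by parts gives a short proof of his theorem on the WKB asymptotics in the case of small gaps, for a wider range of decay rates.
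\end{abstract}
\maketitle

\section{Introduction}
Let $V(x,t)$ be a real measurable function on $\mathbb{T}\times[0,\infty)$ such that
\[
\upsilon(t)=\|V(\cdot,t)\|_{L^\infty(\mathbb{T})}\in L^1_{\rm loc}[0,\infty),
\]
and let $u(x,t,k)$ solve
\begin{equation}\label{evol}
iu_t=(-k\Delta+V)u,\quad u(x,0,k)=1,\quad k\in\mathbb{R},\quad \Delta=\partial_{xx}^2 .
\end{equation}
Solutions are understood in the sense of the Duhamel formula, and the evolution is unitary in $L^2(\mathbb{T})$. Although $V$ has no smoothness, $u$ gains regularity for almost every $k$. This is the content of the main theorem of Denisov's paper \cite[Theorem 2.1]{D}, which bounds the integral over $k$ of $\sup_{t\le T}\|u\|^2_{\dot H^\alpha}$ for every $\alpha<1/2$.

The only earlier proof we know is the one in \cite{D}. It cuts $u$ at a frequency $n$ and writes an energy identity for the resulting system of two equations. Two integrations by parts and a quadratic inequality then lead to a tail bound of order $n^{-1}\log n$. Finally the tails are summed in $n$, which loses the endpoint. We instead pair $|\partial_x|^{1/2}u$ with a second solution of the same equation. The resulting identity is linear, and it contains the half derivative only through its commutator with the potential. After one integration by parts, it remains to bound an explicit numerical series by $5$.

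The ingredients have a history. Commutators are a standard tool for Sobolev norms when $V$ is smooth, see \cite{B,MR}. The Hilbert--Schmidt norm of a weighted commutator is used in \cite[Lemma 3.1]{D}, together with variation norms, to get exponential bounds for complex potentials; we do not treat those potentials here. The integration by parts is familiar from adiabatic theory, see \cite[Lemma 1]{BFGY} for a general form. Combining it with a.e.\ bounds on Fourier integrals goes back to Kiselev \cite{K}. Applying Carleson's theorem to each matrix element is Denisov's idea \cite{D}; he had earlier obtained related bounds at fixed time by complex analysis \cite{D1}. Our observation is that the commutator with $|\partial_x|^{1/2}$ can be estimated with no weight at all, so that unitarity finishes the proof.

As in \cite{D}, we use the Carleson--Hunt theorem (\cite{C,H}; see \cite[Chapter 6]{G} for the real line). It states that, for a bounded interval $J$, $f\in L^2(J)$, and $\theta(\tau)=\tau$,
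\begin{equation}\label{CH}
\int_{\mathbb{R}}\sup_{S\subseteq J}\left|\int_S f(\tau)e^{ik\theta(\tau)}d\tau\right|^2dk\le C\int_J\frac{|f(\tau)|^2}{|\theta'(\tau)|}\,d\tau ,
\end{equation}
where $S$ runs over intervals and $C$ is absolute. The substitution $\xi=\theta(\tau)$ extends \eqref{CH} to every real bi-Lipschitz $\theta$. This input cannot be avoided, because Denisov's theorem implies it (lemma \ref{need}). We use no result of \cite{D} or \cite{D1}.

The second section contains the complete proof of the Sobolev bound. The third section is a further application: it reproves and extends the asymptotic result \cite[Theorem 4.3]{D}. The Appendix has two lemmas, neither of which is needed for the Sobolev bound.

We give $\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$ the normalized measure, take the inner product linear in the first argument, and put
\[
\|f\|^2=\sum_n|\widehat f_n|^2,\qquad \|f\|^2_{\dot H^\alpha(\mathbb{T})}=\sum_{n\neq0}(1+|n|)^{2\alpha}|\widehat f_n|^2 .
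\]
For operators, $\|\cdot\|$ is the operator norm and $[A,B]=AB-BA$. Matrix elements refer to the basis $\{e^{inx}\}$. If $K(t)$ is operator-valued and $S$ is an interval, then $K_S=\int_SK(\tau)d\tau$ in the strong sense.

\section{The Schr\"odinger evolution: the bound in $H^{1/2}$}

Fix $T>0$ and a positive $w\in C[0,T]$. The estimate in \cite{D} is expressed through
\[
D_1(T)=\int_0^T\upsilon^2(\tau)\left(1+\int_0^\tau\upsilon(s)ds\right)d\tau,\qquad
D_2(T)=\left(\int_0^T\upsilon^2w\,d\tau\right)\left(\int_0^T\upsilon^2(\tau)\int_0^\tau\frac{ds}{w(s)}\,d\tau\right).
\]
We also set
\[
E(s)=\left(\int_s^T\|V(\cdot,\tau)\|^2_{L^2(\mathbb{T})}d\tau\right)^{1/2}\le\left(\int_s^T\upsilon^2(\tau)d\tau\right)^{1/2}.
\]

\begin{theorem}\label{main}
For real $V$ and every $\alpha\le1/2$, the solution of \eqref{evol} satisfies
\begin{equation}\label{bound}
\int_{\mathbb{R}}\sup_{t\in[0,T]}\|u(\cdot,t,k)\|^2_{\dot H^\alpha(\mathbb{T})}dk
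\lesssim\left(E(0)+\int_0^T\upsilon(s)E(s)ds\right)^2\le2\bigl(D_1(T)+D_2(T)\bigr).
\end{equation}
The implicit constant is absolute.
\end{theorem}

We may assume that $E(0)<\infty$. In order to deal only with bounded operators, fix $N\ge1$ and let $\Lambda$ be the Fourier multiplier with symbol $\Lambda_n=\min(|n|,N)^{1/2}$. Define
\[
\widetilde V(t)=e^{-ik\Delta t}V(t)e^{ik\Delta t},\qquad K(t)=[\Lambda,\widetilde V(t)],\qquad B(s,k)=\sup_{S\subseteq[s,T]}\|K_S\| .
\]

\begin{lemma}\label{comm}
Uniformly in $N$ and $s\in[0,T]$, we have $\|B(s,\cdot)\|_{L^2(\mathbb{R})}\lesssim E(s)$.
\end{lemma}
\begin{proof}
The matrix elements of $K_S$ are
\[
(\Lambda_m-\Lambda_n)\int_S\widehat V_{m-n}(\tau)e^{ik(m^2-n^2)\tau}d\tau ,
\]
and they vanish when $|m|=|n|$. Bound the operator norm by the Hilbert--Schmidt norm and apply \eqref{CH} to each element:
\[
\int_{\mathbb{R}}B^2(s,k)dk\lesssim\sum_{|m|\neq|n|}\frac{(\Lambda_m-\Lambda_n)^2}{|m^2-n^2|}\int_s^T|\widehat V_{m-n}(\tau)|^2d\tau .
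\]
Put $l=m-n\neq0$. Since $|\Lambda_m-\Lambda_n|\le\bigl||m|^{1/2}-|n|^{1/2}\bigr|$ and $\bigl||m|-|n|\bigr|\le|l|\le|m|+|n|$,
\[
\frac{(\Lambda_m-\Lambda_n)^2}{|m^2-n^2|}
\le\frac{\bigl||m|-|n|\bigr|}{(|m|^{1/2}+|n|^{1/2})^2(|m|+|n|)}
\le\frac{|l|}{\max(|l|,|n|)^2}.
\]
For fixed $l$, the sum of the last expression over $n\in\mathbb{Z}$ is
\[
\frac{2|l|+1}{|l|}+2|l|\sum_{n>|l|}n^{-2}\le5 .
\]
Now sum over $l$ by Parseval's identity.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The function $y=e^{-ik\Delta t}u$ solves $iy'=\widetilde Vy$, and $\Lambda y(0)=0$. Fix $k$ and $t\le T$. Let $z$ be the solution of $iz'=\widetilde Vz$ whose value at time $t$ is a unit vector with $\langle\Lambda y(t),z(t)\rangle=\|\Lambda y(t)\|=\|\Lambda u(t)\|$. As $\widetilde V$ is self-adjoint,
\begin{equation}\label{yz}
\|y\|=\|z\|=1,\qquad\|y'\|\le\upsilon,\qquad\|z'\|\le\upsilon,
\end{equation}
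and $i\langle\Lambda y,z\rangle'=\langle Ky,z\rangle$. Hence $i\|\Lambda u(t)\|=\int_0^t\langle Ky,z\rangle ds$. Integrating by parts with $K(s)=-\partial_sK_{[s,t]}$, we get
\begin{equation}\label{parts}
\int_0^t\langle Ky,z\rangle ds=\langle K_{[0,t]}y(0),z(0)\rangle+\int_0^t\Bigl(\langle K_{[s,t]}y'(s),z(s)\rangle+\langle K_{[s,t]}y(s),z'(s)\rangle\Bigr)ds .
\end{equation}
(This is just Fubini's theorem, since $y,z$ are absolutely continuous and $\|K\|\in L^1[0,t]$.) By \eqref{yz},
\[
\sup_{t\in[0,T]}\|\Lambda u(t)\|\le B(0,k)+2\int_0^T\upsilon(s)B(s,k)ds .
\]
By Minkowski's inequality and lemma \ref{comm}, the $L^2(dk)$ norm of the right side is $\lesssim E(0)+\int_0^T\upsilon E\,ds$. Let $N\to\infty$. Monotone convergence and the bound $(1+|n|)^{2\alpha}\le2|n|$, $n\neq0$, give the first inequality in \eqref{bound}. The second one follows from $E^2(0)\le D_1(T)$ and
\[
\left(\int_0^T\upsilon E\,ds\right)^2\le\left(\int_0^T\upsilon^2w\,ds\right)\left(\int_0^T\frac1{w(s)}\int_s^T\upsilon^2(\tau)d\tau\,ds\right)=D_2(T).\qedhere
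\]
\end{proof}

{\bf Remark.} If $\upsilon(t)\lesssim(1+t)^{-\gamma}$ with $\gamma>3/4$, then $E(s)\lesssim(1+s)^{1/2-\gamma}$ and the middle term of \eqref{bound} is bounded in $T$. So $\sup_{t>0}\|u\|_{\dot H^{1/2}(\mathbb{T})}<\infty$ for a.e.\ $k$.

\section{The case of small gaps: the WKB asymptotics}

Let $P_N$ be the projection onto the frequencies $|n|\le N$, let $Q_N=1-P_N$, and let $[\,\cdot\,]$ denote the integer part. In this section $u$ and $G$ solve
\[
iu_t=k\left(\frac{i\partial_x}{1+t}+R\right)u+Vu,\qquad iG_t=k\frac{i\partial_x}{1+t}G+VG,\qquad R=-P_{[t/2]}\frac{\partial_{xx}^2}{(1+t)^2},
\]
with $u=G=1$ at $t=0$.

\begin{theorem}\label{wkb}
Let $V$ be real and $\upsilon(t)\le\lambda(1+t)^{-\gamma}$ with $\gamma\in(12/13,1)$. Then, for every $A>0$,
\[
\int_{-A}^A\sup_{t>0}\|u(\cdot,t,k)-G(\cdot,t,k)\|^4dk\le C(A,\gamma)(\lambda+\lambda^2)^2 .
\]
\end{theorem}

By H\"older's inequality, $\int_{-A}^A\sup_{t>0}\|u-G\|dk\to0$ as $\lambda\to0$. This is \cite[Theorem 4.3]{D}, where the smaller range $\gamma\in[83/87,1)$ is assumed. We keep the dyadic time intervals and the two frequency scales of \cite{D}, but we follow only the scalar $\langle G,u\rangle$. No auxiliary evolutions and no recursion over the intervals are then required.

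The constants below may depend on $A$ and $\gamma$. For $T=2^j$, $j\ge0$, put
\[
I=[T-1,2T-1],\qquad a=\lambda T^{1-\gamma},\qquad g(k)=\sup_{t\in I}\Bigl(\sum_n|n||\widehat G_n(t,k)|^2\Bigr)^{1/2}.
\]
Notice that $\int_I\upsilon\,dt\le a$ and $T\int_I\upsilon^2dt\le a^2$. The next estimate comes from \cite[Section 2]{D1} and \cite[Section 4]{D}; we include its proof.

\begin{lemma}\label{transport}
We have $\|g\|_{L^2(\mathbb{R})}\lesssim a$.
\end{lemma}
\begin{proof}
Integration along the characteristics gives
\[
G(x-k\log(1+t),t,k)=e^{-iY(x,t,k)},\qquad Y(x,t,k)=\int_0^tV(x-k\log(1+s),s)ds .
\]
The function $Y$ is real, so lemma \ref{exp} and \eqref{CH} yield
\[
\int_{\mathbb{R}}g^2dk\le\sum_{n\neq0}|n|\int_{\mathbb{R}}\sup_{t\in I}\left|\int_0^t\widehat V_n(s)e^{-ikn\log(1+s)}ds\right|^2dk\lesssim\int_0^{2T-1}(1+s)\upsilon^2(s)ds\lesssim a^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{wkb}]
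Let $\omega_T(k)=\sup_{t\in I}|\langle G,u\rangle(t)-\langle G,u\rangle(T-1)|$. Since $\|u\|=\|G\|=1$ and $\langle G,u\rangle(0)=1$, for all $t$ we have
\begin{equation}\label{tele}
\|u-G\|^2=2\Re\bigl(1-\langle G,u\rangle\bigr)\le2\sum_{j\ge0}\omega_{2^j}(k).
\end{equation}
Fix $T$, take $M=T^{4/13}$ and $N=4T^{8/13}$, and let $|k|\le A$. On $I$, the definition of $g$ implies
\begin{equation}\label{tails}
\|Q_NG\|\le N^{-1/2}g,\qquad\|Q_MG\|\le M^{-1/2}g,\qquad\|RP_NG\|\le N^{3/2}T^{-2}g .
\end{equation}
The product $\langle P_NG,u\rangle$ involves finitely many Fourier coefficients, so it is absolutely continuous. From the equations and $[V,P_N]P_M=Q_NVP_M$,
\begin{equation}\label{three}
-i\langle P_NG,u\rangle'=k\langle RP_NG,u\rangle+\langle[V,P_N]Q_MG,u\rangle+\langle Q_NVP_MG,u\rangle .
\end{equation}
The first two terms are controlled by \eqref{tails}. For the third, we remove the free evolutions. Set
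\[
\psi_n(t)=-n\log(1+t),\qquad\phi_n(t)=\psi_n(t)+\int_0^t\chi_{|n|\le[s/2]}\frac{n^2}{(1+s)^2}ds,
\]
where $\chi$ is the indicator function, and define $\widehat y_n=e^{ik\psi_n}\widehat G_n$, $\widehat z_n=e^{ik\phi_n}\widehat u_n$. Then $y$ and $z$ satisfy \eqref{yz}. The third term equals $\langle Ky,z\rangle$, where the nonzero elements of $K$ are now
\[
\widehat V_{m-n}e^{ik(\phi_m-\psi_n)},\qquad|m|>N,\quad|n|\le M .
\]
For these indices $|n/m|\le1/4$, and so
\[
-\frac{1+t}{m}(\phi_m-\psi_n)'=1-\chi_{|m|\le[t/2]}\frac{m}{1+t}-\frac nm\in\left[\frac14,\frac74\right].
\]
Thus each phase is bi-Lipschitz on $I$, and its derivative is at least $N/(8T)$ in modulus. Let $b(k)=\sup_{S\subseteq I}\|K_S\|$. Passing to the Hilbert--Schmidt norm and using \eqref{CH}, we get
\begin{equation}\label{b}
\int_{\mathbb{R}}b^2dk\lesssim\frac TN\sum_{|n|\le M}\sum_m\int_I|\widehat V_{m-n}|^2dt\lesssim\frac MNa^2 .
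\end{equation}
Formula \eqref{parts}, with $T-1$ in place of $0$, bounds the integral of $\langle Ky,z\rangle$ over $[T-1,t]\subseteq I$ by $(1+2a)b$. Therefore, by \eqref{tails} and \eqref{three},
\[
\omega_T\le\bigl(2N^{-1/2}+AN^{3/2}T^{-1}+2aM^{-1/2}\bigr)g+(1+2a)b .
\]
Lemma \ref{transport} and \eqref{b} now give
\[
\|\omega_T\|_{L^2[-A,A]}\lesssim aT^{-1/13}+a^2T^{-2/13}\le(\lambda+\lambda^2)T^{12/13-\gamma}.
\]
This is summable over $T=2^j$, and \eqref{tele} completes the proof.
\end{proof}

\section{Appendix}

The first lemma is classical. It was applied in the third section.

\begin{lemma}\label{exp}
If $Y\in L^2(\mathbb{T})$ is real and $F=e^{-iY}$, then $\sum_n|n||\widehat F_n|^2\le\sum_n|n||\widehat Y_n|^2$.
\end{lemma}
\begin{proof}
Up to a sign, $(e^{inh}-1)/(e^{ih}-1)$ is a sum of $|n|$ distinct exponentials. Parseval's identity in $x$ and in $h$ therefore gives, for every $f\in L^2(\mathbb{T})$,
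\[
\sum_n|n||\widehat f_n|^2=\frac1{2\pi}\int_0^{2\pi}\frac{\|f(\cdot+h)-f\|^2}{|e^{ih}-1|^2}dh .
\]
It remains to use $|F(x+h)-F(x)|\le|Y(x+h)-Y(x)|$.
\end{proof}

The second lemma shows that any proof of Denisov's theorem must either quote the Carleson--Hunt theorem or reprove it.

\begin{lemma}\label{need}
Suppose that, for some $\alpha$ and for $w=1$, the left side of \eqref{bound} is at most $C(D_1+D_2)$ with $C$ independent of $V$ and $T$. Then \eqref{CH} follows.
\end{lemma}
\begin{proof}
Take a real $f\in L^2[0,T]$ and $V=2\epsilon f(t)\cos x$ with $\epsilon>0$. For $y=e^{-ik\Delta t}u$ we have $\|y(t)-1\|\le2\epsilon\|f\|_{L^1}$. Inserting this into $y(t)=1-i\int_0^t\widetilde Vy\,ds$ gives
\[
\widehat y_1(t)=-i\epsilon\int_0^tf(s)e^{iks}ds+O(\epsilon^2)
\]
uniformly in $t\in[0,T]$ and $k\in\mathbb{R}$. Moreover, $\|u\|_{\dot H^\alpha(\mathbb{T})}\ge2^\alpha|\widehat y_1|$ and $D_1+D_2=4\epsilon^2\|f\|_{L^2}^2+O(\epsilon^3)$. Divide the assumed inequality by $\epsilon^2$ and let $\epsilon\to0$. By Fatou's lemma,
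\[
\int_{\mathbb{R}}\sup_{t\in[0,T]}\left|\int_0^tf(s)e^{iks}ds\right|^2dk\le4^{1-\alpha}C\|f\|^2_{L^2}.
\]
To get \eqref{CH}, translate $J$ to $[0,T]$, split $f$ into its real and imaginary parts, and write the integral over $S$ as a difference of two integrals starting at $0$.
\end{proof}

\end{document}
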